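\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\Hm}{\mathcal H_\mu}
\newcommand{\Hl}{\mathcal H_\lambda}
\newcommand{\tm}{\widetilde m}

\begin{document}

\title{A dyadic model for Hankel matrices acting between spaces of analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hm$ be the Hankel matrix of moments of a positive measure $\mu$ on $[0,1)$. Girela and Merch\'an determined when $\Hm$ is bounded on $H^p$ ($1\le p\le\infty$) and on $Q_s$. We show that these are instances of one theorem, which determines the norm of $\Hm$, up to constants, between two spaces of a large class. The class contains the Hardy, mixed norm and $Q_s$ spaces, the Bergman spaces with doubling weights, and the Hardy spaces built on rearrangement invariant spaces. Except for the last family we also obtain the essential norm. As applications we characterize boundedness and compactness on every Besov space $B^p$, and we prove a conjecture of Norrbo on the Hilbert matrix.
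\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\D$ be the unit disc. For $f$ analytic in $\D$ we write $\widehat f(k)$ for its Taylor coefficients, $M_p(r,f)$ for its integral means and $\|f\|_p$ for its norm in the Hardy space $H^p$ (see \cite{D}). Throughout, $\mu$ is a finite positive Borel measure on $[0,1)$ with moments $\mu_n=\int t^n\,d\mu(t)$. It induces the operators
\[
\Hm f(z)=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\mu_{n+k}\widehat f(k)\Big)z^n,
\qquad I_\mu f(z)=\int_{[0,1)}\frac{f(t)}{1-tz}\,d\mu(t).
\]
Boundedness on a space $X$ includes the requirement that the series converge, or that $f\in L^1(\mu)$, respectively, for each $f\in X$. Lebesgue measure gives the Hilbert operator $\mathcal H$. We call $\mu$ a $\gamma$-logarithmic Carleson measure if $\mu([t,1))\le C(1-t)(\log\frac e{1-t})^{-\gamma}$, and a Carleson measure if this holds with $\gamma=0$.

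For $0<a,p\le\infty$, $\gamma>0$ and $N=0,1,\dots$, the mixed norm space $H^{a,p,\gamma}_N$ is defined by the condition
\[
(1-r)^\gamma M_a(r,f^{(N)})\in L^p\big(dr/(1-r)\big).
\]
Examples are the Bloch space $\mathcal B=H_1^{\infty,\infty,1}$, the mean Lipschitz spaces $\Lambda^a_{1/a}=H_1^{a,\infty,1-1/a}$ and the Besov spaces $B^p=H_1^{p,p,1-1/p}$ ($1<a,p<\infty$), and the standard Bergman and Dirichlet type spaces. About the spaces $Q_s$, $s>0$, which include $Q_1=BMOA$, we only need the inclusions $\Lambda^2_{1/2}\subset Q_s\subset\mathcal B$ (see \cite[Section 3]{GM2}).

Building on \cite{GP,CGP,GM1}, Girela and Merch\'an proved the following.

\begin{other}[\cite{GM2}]\label{A}
\begin{itemize}
\item[(i)] For $1<p<\infty$, $\Hm$ is bounded on $H^p$ exactly for Carleson measures. It is bounded on $H^1$, or on $Q_s$, exactly for $1$-logarithmic Carleson measures, and on $H^\infty$ exactly when $\sum\mu_n<\infty$.
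\item[(ii)] Boundedness on $B^p$ forces $\mu$ to be a $(1-\frac1p)$-logarithmic Carleson measure.
\end{itemize}
\end{other}

Many other pairs of spaces have been treated, one family at a time. Pairs $(H^p,H^q)$ with finite exponents appear in \cite{CGP}, under a standing assumption on $\mu$. Bergman and Dirichlet type spaces appear in \cite{GM3}, and weighted Bloch and growth spaces in \cite{TZ,BBJ}. For $\mathcal H$ on mixed norm spaces see \cite{JK1}. Merch\'an \cite{Mer} and Jevti\'c and Karapetrovi\'c \cite{JK2} showed that the $1$-logarithmic condition governs all pairs of spaces lying between a mean Lipschitz space and $\mathcal B$, and \cite{JK2} does the same for a range of spaces around $H^1$. Part (ii) of Theorem~\ref{A} was completed for $p=2$ by Bao, Guo, Sun and Wang.

\begin{other}[\cite{BGSW}]\label{B}
If $(\lambda_n)$ is positive and decreasing, the matrix $(\lambda_{n+k})$ is bounded on $B^2$ if and only if $\sum_{n\ge N}n\lambda_n^2=O(1/\log N)$.
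\end{other}

Limiting cases have remained open even for $\mathcal H$. Let $A^p_\omega$ be the space of analytic functions in $L^p(\D,\omega(|z|)\,dA)$, and put $\omega_\gamma(r)=(1-r)^{p-2}(\log\frac e{1-r})^\gamma$.

\begin{other}[\cite{N}]\label{C}
Let $1<p<\infty$ and $\gamma_1>p-1$. The integral form of $\mathcal H$ is bounded from $A^p_{\omega_{\gamma_1}}$ to $A^p_{\omega_{\gamma_2}}$ if $\gamma_1-\gamma_2>p$, or if $\gamma_1-\gamma_2=p\le2$. It is unbounded if $\gamma_1-\gamma_2<p$.
\end{other}

Norrbo \cite{N} conjectured that it is bounded in the remaining case $\gamma_1-\gamma_2=p>2$.

We shall reduce all these questions to a question about one positive matrix. Fix a nonincreasing $\psi\in C^\infty(\mathbb R)$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. Put $\eta(x)=\psi(x)-\psi(2x)$ and
\[
W_0(z)=1+z,\qquad W_j(z)=\sum_n\eta(2^{-j}n)z^n\quad(j\ge1),\qquad \Delta_jf=W_j*f,
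\]
where $*$ is the Hadamard product. Then $f=\sum_j\Delta_jf$, and for $j\ge1$ the spectrum of $W_j$ lies in $(2^{j-1},2^{j+1})$.

By a \emph{lattice} we mean a quasi-Banach space $E$ of sequences $(c_j)_{j\ge0}$, containing the finitely supported ones, with these properties:
\begin{itemize}
\item if $c\in E$ and $|x|\le|c|$, then $x\in E$ and $\|x\|_E\le\|c\|_E$;
\item $\|c\|_E=\sup_N\|\chi_{[0,N]}c\|_E$ for $c\in E$;
\item the forward and backward shifts are bounded on $E$.
\end{itemize}
The main examples are $\ell^p(v)=\{c:(v_jc_j)\in\ell^p\}$, where $0<p\le\infty$ and $v$ is a positive sequence with $v_{j+1}\asymp v_j$. We write $\ell^p_\alpha$ when $v_j=2^{-j\alpha}$. For $0<a\le\infty$ let $S_a(E)$ be the space of analytic functions with
\[
\|f\|_{S_a(E)}=\big\|(2^{j/a}\|\Delta_jf\|_a)_j\big\|_E<\infty .
\]
These spaces increase with $a$. We say that a quasi-Banach space $X$ of analytic functions has \emph{profile} $E$ if
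\begin{equation}\label{profile}
S_a(E)\subset X\subset S_b(E)\quad\text{continuously, for some }0<a\le b\le\infty.
\end{equation}
Finally, put
\[
r_j=1-2^{-j},\qquad m_j=\mu([r_j,1)),\qquad (T_mc)_j=2^j\sum_{l=0}^\infty m_{\max(j,l)}\,c_l .
\]
The last formula defines $T_m$ for any nonnegative sequence $m$. Let $P_J$ be multiplication by $\chi_{[J,\infty)}$, and let $\|\cdot\|_e$ be the distance to the compact operators. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ and $Y$ have profiles $E$ and $F$.
\begin{itemize}
\item[(i)] $I_\mu:X\to Y$ is bounded if and only if $T_m:E\to F$ is bounded. In that case, with constants independent of $\mu$,
\[
\|I_\mu\|\asymp\|T_m\|,\qquad \|I_\mu\|_e\asymp\lim_{J\to\infty}\|P_JT_mP_J\|.
\]
\item[(ii)] If $\Hm:X\to Y$ is bounded, then so is $T_m:E\to F$.
\item[(iii)] Assume that $X\subset S_b(E)$ for some $b<\infty$, or that $\int_0^1|g(t)|\,dt<\infty$ for all $g\in Y$. If $T_m:E\to F$ is bounded, then $\Hm$ is well defined on $X$ and equals $I_\mu$.
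\end{itemize}
The same holds with $\mu_{2^j-1}$ in place of $m_j$.
\end{theorem}

The usual spaces have profiles, as a consequence of classical estimates.

\begin{proposition}\label{ex}
\begin{itemize}
\item[(i)] For $0<p<\infty$, $H^p$ has profile $\ell^p_{1/p}$, with $a=\min(p,1)$ and $b<\infty$ in \eqref{profile}.
\item[(ii)] Suppose that $\widehat\omega(r)=\int_r^1\omega$ is finite and $0<\widehat\omega(r)\le C\widehat\omega(\frac{1+r}2)$. Then $A^p_\omega$ has profile $\ell^p(v)$, where $v_j^p=2^{-j}\widehat\omega(r_j)$, with the same $a$ and $b$.
\item[(iii)] $H_N^{a,p,\gamma}=S_a(\ell^p_{\gamma+1/a-N})$. In particular $B^p=S_p(\ell^p_0)$, and each $Q_s$ has profile $\ell^\infty_0$ with $a=2$, $b=\infty$.
\end{itemize}
\end{proposition}

For such profiles the criterion is explicit. Let $p'$ be the conjugate exponent, with $p'=\infty$ for $p\le1$, and let $1/\rho=\max(1/q-1/p,0)$.

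\begin{theorem}\label{seq}
Let $E=\ell^p(v)$ and $F=\ell^q(w)$, $0<p,q\le\infty$, and let $m$ be any nonnegative sequence. Put $\sigma_j=1/v_j$, $u_j=2^jw_j$ and, for $k\in\mathbb Z$,
\begin{align*}
J_k&=\{j:2^k\le\|\sigma\|_{\ell^{p'}[0,j]}<2^{k+1}\},& A_k&=2^k\|um\|_{\ell^q(J_k)},\\
L_k&=\{j:2^k\le\|u\|_{\ell^{q}[0,j]}<2^{k+1}\},& B_k&=2^k\|\sigma m\|_{\ell^{p'}(L_k)}.
\end{align*}
Then $\|T_m\|\asymp\|A\|_{\ell^\rho}+\|B\|_{\ell^\rho}$. If $p\le q$, this becomes
\begin{equation}\label{muck}
\|T_m\|\asymp\sup_n\|\sigma\|_{\ell^{p'}[0,n]}\|um\|_{\ell^q[n,\infty)}+\sup_n\|u\|_{\ell^q[0,n]}\|\sigma m\|_{\ell^{p'}[n,\infty)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{power}
Let $\alpha,\beta\in\mathbb R$, $d_j=2^{j(1+\alpha-\beta)}m_j$ and $D_k=\{j:2^k\le j+1<2^{k+1}\}$. Then $T_m:\ell^p_\alpha\to\ell^q_\beta$ is bounded if and only if both of the following hold:
\begin{align*}
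&\begin{cases}
d\in\ell^\rho&\text{if }\alpha>0,\\
(2^{k/p'}\|d\|_{\ell^q(D_k)})_k\in\ell^\rho&\text{if }\alpha=0,\ p>1,\\
(2^{j(1-\beta)}m_j)_j\in\ell^q&\text{otherwise;}
\end{cases}\\
&\begin{cases}
d\in\ell^\rho&\text{if }\beta<1,\\
(2^{k/q}\|d\|_{\ell^{p'}(D_k)})_k\in\ell^\rho&\text{if }\beta=1,\ q<\infty,\\
(2^{j\alpha}m_j)_j\in\ell^{p'}&\text{otherwise.}
\end{cases}
\end{align*}
\end{corollary}

For $E=F=\ell^p_{1/p}$, $1<p<\infty$, this reads $2^jm_j=O(1)$. For $E=F=\ell^1_1$ and for $E=F=\ell_0^\infty$ it reads $2^jm_j=O(1/j)$. These are the conditions for $H^p$, $H^1$ and $Q_s$ in Theorem~\ref{A}.

The space $H^\infty$ belongs to a second family. Let $Z$ be a rearrangement invariant Banach function space on $(0,1)$, in the sense of \cite{BS}. Let $H(Z)$ consist of the $f\in H^1$ with $\|f^*\|_Z<\infty$, where $f^*$ is the decreasing rearrangement of the boundary function for normalized arc length. Define $E_Z$ by the norm
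\[
\|c\|_{E_Z}=\|h_c\|_Z,\qquad h_c=\sum_l|c_l|\chi_{(0,2^{-l})}.
\]
For instance, $E_{L^\infty}=\ell^1_0$. We impose no condition on the Boyd indices of $Z$.

\begin{theorem}\label{hardy}
\begin{itemize}
\item[(i)] Theorem~\ref{main}, without the essential norm formula, remains true if one or both of $X,Y$ is a space $H(Z)$, with $E_Z$ in place of its profile. In particular, $\|\Hm\|_{H(Z_1)\to H(Z_2)}\asymp\|T_m\|_{E_{Z_1}\to E_{Z_2}}$.
\item[(ii)] Assign $\ell^p_{1/p}$ to $H^p$ for $p<\infty$, and $\ell^1_0$ to $H^\infty$. For $0<p,q\le\infty$, the operator $\Hm:H^p\to H^q$ is bounded if and only if $T_m$ is bounded between the assigned lattices, except when $p=\infty$ and $q<1$. In that case $I_\mu$ is always bounded, while $\Hm$ is bounded if and only if $\mu_n\log n\to0$.
\end{itemize}
\end{theorem}

The exceptional case shows that the passage from $I_\mu$ to $\Hm$ is not automatic. The next two results close the gaps left in Theorem~\ref{A}(ii) and Theorem~\ref{C}.

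\begin{theorem}\label{besov}
Let $1<p<\infty$. Then $\Hm$ is bounded on $B^p$ if and only if
\begin{equation}\label{widom}
\sum_{n\ge N}n^{p-1}\mu_n^p=O\big((\log N)^{1-p}\big),
\end{equation}
and compact if and only if this holds with $o$ in place of $O$. The exponent $1-\frac1p$ in Theorem~\ref{A}(ii) cannot be increased.
\end{theorem}

\begin{theorem}\label{norrbo}
Let $1<p<\infty$. The Hilbert operator, in matrix or integral form, is bounded from $A^p_{\omega_{\gamma_1}}$ to $A^p_{\omega_{\gamma_2}}$ if and only if $\gamma_1>p-1$ and $\gamma_1-\gamma_2\ge p$.
\end{theorem}

For many pairs of spaces the entries need not be moments. Let $\Hl$ be the operator with matrix $(\lambda_{n+k})$.

\begin{theorem}\label{dec}
Let $(\lambda_n)$ be nonnegative and nonincreasing, and put $m_j=\lambda_{2^j-1}$. Let $X,Y$ have profiles $E=\ell^p_\alpha$, $F=\ell^q_\beta$, with $X\subset S_b(E)$ and $S_a(F)\subset Y$ continuously, where $1\le a,b\le\infty$. Assume one of the following:
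\begin{itemize}
\item[(1)] $a>1$ and $b<\infty$;
\item[(2)] $a=1$, $b<\infty$ and $\alpha>0$;
\item[(3)] $a>1$, $b=\infty$ and $\beta<1$.
\end{itemize}
Then $\Hl:X\to Y$ is bounded if and only if $T_m:E\to F$ is, and the norms are comparable.
\end{theorem}

This applies when $X=Y$ is $H^p$ ($1\le p<\infty$), $Q_s$ or $B^p$. Theorem~\ref{B} is the case of $B^2$.

Several ideas we use are borrowed. Enclosing a space between a small and a large one comes from \cite[Theorem 3.1]{GM2} and \cite{Mer,JK2}, and testing on functions with positive coefficients is the method of \cite{GM2}. Dyadic blocks were applied to Hilbert type operators in \cite{GGPS,PR}, and \cite{PR} relates these operators to Muckenhoupt conditions. Theorem~\ref{seq} is a consequence of the known theory of discrete Hardy inequalities \cite{Be,GE}; we include a proof by the blocking technique of \cite{GE}. A classification for the triangular Rhaly matrices between Dirichlet type spaces is given in \cite{Shi}. For Hankel operators with general symbols, which give another route to some special cases, see \cite{JPS}.

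Theorem~\ref{main} is proved in Section~2 and Theorem~\ref{seq} in Section~3. Sections~4 and~5 deal with concrete spaces, and Section~6 with Theorem~\ref{dec}. The notation $U\lesssim V$ means $U\le CV$, where $C$ may depend on the spaces and fixed parameters but not on measures, functions or indices. We write $U\asymp V$ when $U\lesssim V\lesssim U$.

\section{The operator $\Hm$ acting on spaces with a profile}

If $P$ is a polynomial with spectrum in $[k,n]$, $0<t\le1$ and $0<a\le b\le\infty$, then
\begin{equation}\label{poly}
t^n\|P\|_a\le M_a(t,P)\le t^k\|P\|_a,\qquad \|P\|_b\lesssim(n+1)^{1/a-1/b}\|P\|_a.
\end{equation}
The first pair of inequalities follows from the monotonicity of integral means, and the last is Nikolskii's inequality. Put
\[
\chi_j=\chi_{[r_j,1)},\qquad\phi_j(t)=\exp(-2^{j-2}(1-t)),\qquad\varepsilon_\nu=2\exp(-2^{\nu-3}).
\]
Then
\begin{equation}\label{eps}
\chi_j\le2\phi_j,\qquad 2\phi_{j+\nu}(t)\le\varepsilon_\nu\quad\text{for }t<r_{j+1}.
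\end{equation}
In a lattice, iterating the quasi-triangle inequality gives $\|\sum_\nu x_\nu\|\lesssim\sum_\nu K^\nu\|x_\nu\|$ for a fixed $K$. We shall combine this with the fact that $\sum\varepsilon_\nu C^\nu<\infty$ for every $C$.

\begin{lemma}\label{kernel}
Fix $N$. For $j,l\ge0$, $0\le t\le1$ and $|\theta|\le\pi$,
\begin{gather}
|W_j(te^{i\theta})|+|(W_j*W_l)(te^{i\theta})|\lesssim2^j(1+2^j|\theta|)^{-N}\phi_j(t),\label{up}\\
W_j(t)\gtrsim2^j\chi_j(t).\label{low}
\end{gather}
Moreover, for $f$ analytic, $t<1$, $j\ge1$ and $1\le b\le\infty$,
\begin{equation}\label{means}
M_\infty\Big(t,\sum_{l\le J}\Delta_lf\Big)\lesssim M_\infty(t,f),\qquad\|\Delta_jf\|_b\lesssim M_b(r_j,f).
\end{equation}
\end{lemma}

\begin{proof}
If $\Phi$ is smooth and supported in $[-2,2]$, then $N$ summations by parts give
\[
\Big|\sum_{n\in\mathbb Z}\Phi(2^{-j}n)e^{in\theta}\Big|\lesssim\|\Phi\|_{C^N}\,2^j(1+2^j|\theta|)^{-N}.
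\]
We have $W_j*W_l=0$ for $|j-l|\ge2$, and \eqref{up} is trivial for $j\le1$. Otherwise take $\Phi(x)=\eta(x)t^{2^jx}$ or $\Phi(x)=\eta(x)\eta(2^{j-l}x)t^{2^jx}$. As $\eta$ is supported in $[\frac12,2]$, we have $\|\Phi\|_{C^N}\lesssim t^{2^{j-2}}\le\phi_j(t)$, and \eqref{up} follows.

For $j\ge1$ and $t\ge r_j$ we have $W_j(t)\ge r_j^{2^{j+1}}W_j(1)\ge W_j(1)/16\gtrsim2^j$. Also $W_0(t)\ge1$. This proves \eqref{low}.

The choices $\Phi(x)=\psi(|x|)$ and $\Phi=\eta$ show that $\sum_{l\le J}\Delta_l$ and $\Delta_j$ are convolutions with kernels bounded in $L^1$. Together with \eqref{poly} this gives \eqref{means}.
\end{proof}

For a sequence $m$ let $m^{(\nu)}_j=m_{\max(j-\nu,0)}$. We also put $\tm_j=\int\phi_j\,d\mu$, a sequence which decreases to $0$.

\begin{lemma}\label{shift}
Let $E,F$ be lattices, let $m\ge0$, and let $T_m:E\to F$ be bounded. Put $\tau_J=\|P_JT_mP_J\|$ for $J\in\mathbb Z$, and $\tau=\lim_{J\to\infty}\tau_J$. Then
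\[
\|P_JT_{m^{(\nu)}}P_J\|\le C^\nu\tau_{J-\nu}.
\]
If $m_j=\mu([r_j,1))$, then $\|T_{\tm}\|\lesssim\|T_m\|$ and $\lim_J\|P_JT_{\tm}P_J\|\lesssim\tau$.
\end{lemma}

\begin{proof}
The operators $Ux=(x_0,2x_0,2x_1,\dots)$ and $Vc=(c_0+c_1,c_2,c_3,\dots)$ are bounded on every lattice. We have $T_{m^{(1)}}=UT_mV$, $P_JU=P_JUP_{J-1}$ and $VP_J=P_{J-1}VP_J$. Iteration proves the first claim.

Split $[0,1)$ at $r_1,\dots,r_j$ and use \eqref{eps} to get $\tm_j\le\sum_{\nu\ge0}\varepsilon_\nu m_j^{(\nu)}$. Hence $\|P_JT_{\tm}P_J\|\lesssim\sum_\nu\varepsilon_\nu C^\nu\tau_{J-\nu}$, with a new $C$. Take $J=0$, or let $J\to\infty$ and use dominated convergence.
\end{proof}

Since $m_j/e\le\mu_{2^j-1}\le2\tm_j$, the last sentence of Theorem~\ref{main} follows from the rest of it and Lemma~\ref{shift}.

\begin{lemma}\label{abc}
A space $X$ with profile $E$ has the following properties.
\begin{itemize}
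\item[(a)] $S_a(E)\subset X$ continuously for some $a>0$.
\item[(b)] For each $f\in X$ there is $c\ge0$ with $\|c\|_E\lesssim\|f\|_X$ and $M_\infty(t,f)\le\sum_lc_l\chi_l(t)$ on $[0,1)$.
\item[(c)] If $f\in X$ has nonnegative coefficients, then $\|(\Delta_jf(1))_j\|_E\lesssim\|f\|_X$.
\end{itemize}
\end{lemma}

\begin{proof}
Only (b) needs an argument. Let $x_l=\|\Delta_lf\|_\infty$, so that $\|x\|_E\lesssim\|f\|_X$. By \eqref{poly},
\begin{equation}\label{block}
M_\infty(t,\Delta_lf)\le2x_l\phi_l(t).
\end{equation}
For $r_j\le t<r_{j+1}$, this and \eqref{eps} give $M_\infty(t,f)\le2\sum_{l\le j}x_l+\sum_{\nu\ge1}\varepsilon_\nu x_{j+\nu}$. So we may take $c_j=2x_j+\sum_{\nu\ge1}\varepsilon_\nu x_{j+\nu}$. The backward shift is bounded, whence $\|c\|_E\lesssim\|x\|_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Steps 1--3 use only the properties (a)--(c) of $X$ and $Y$ and, in Step 3, the hypothesis of (iii).

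\emph{Step 1: sufficiency.} Let $T_m$ be bounded, and suppose that $|f(t)|\le\sum_lc_l\phi_l(t)$ with $0\le c\in E$. Since $\phi_j\phi_l\le\phi_{\max(j,l)}$,
\[
2^j\int|f|\phi_j\,d\mu\le(T_{\tm}c)_j.
\]
The case $j=0$ and Lemma~\ref{shift} show that $f\in L^1(\mu)$. We have $\Delta_jI_\mu f(z)=\int f(t)W_j(tz)\,d\mu(t)$. So \eqref{up} gives
\[
|\Delta_jI_\mu f(e^{i\theta})|\lesssim(1+2^j|\theta|)^{-N}(T_{\tm}c)_j,
\]
and likewise for $\Delta_j\Delta_lI_\mu f$. Taking $N>1/a$, we obtain for every $a>0$
\begin{equation}\label{key}
2^{j/a}\big(\|\Delta_jI_\mu f\|_a+\|\Delta_j\Delta_lI_\mu f\|_a\big)\lesssim(T_{\tm}c)_j.
\end{equation}
By (b) and \eqref{eps}, each $f\in X$ has such a majorant with $\|c\|_E\lesssim\|f\|_X$. Property (a) of $Y$ and Lemma~\ref{shift} now yield $\|I_\mu\|\lesssim\|T_m\|$.

\emph{Step 2: necessity.} For $0\le c\in E$ set
\[
f_c=\sum_lc_l2^{-l}W_l.
\]
The backward shift is bounded, so $c_l=O(C^l)$ and $f_c$ is analytic in $\D$. By \eqref{up}, $2^{j/a}\|\Delta_jf_c\|_a\lesssim\sum_{|l-j|\le1}c_l$. Hence $\|f_c\|_X\lesssim\|c\|_E$ by (a). By Tonelli's theorem $\Hm f_c=I_\mu f_c$ whenever either side is defined, and this function has nonnegative coefficients. Put
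\[
(Gc)_j=\Delta_jI_\mu f_c(1)=\sum_lc_l2^{-l}\int W_jW_l\,d\mu.
\]
From \eqref{low} and \eqref{up} we get, entry by entry,
\begin{equation}\label{G}
T_mc\lesssim Gc\lesssim T_{\tm}c.
\end{equation}
Property (c) of $Y$ gives $\|T_mc\|_F\lesssim\|I_\mu f_c\|_Y$. Thus $\|T_m\|\lesssim\|I_\mu\|$ and $\|T_m\|\lesssim\|\Hm\|$. This proves (ii) and the norm estimate in (i).

\emph{Step 3: proof of (iii).} Let $(\lambda_n)$ be nonnegative and nonincreasing, and let $l\ge1$. For $K\le2^{l+1}$, the polynomial $1+z+\dots+z^K$ has $L^{b'}$ norm $O(2^{l/b})$ if $1\le b<\infty$, and $L^1$ norm $O(l)$. The inequalities of Abel and H\"older therefore give
\begin{equation}\label{abel}
\sup_{n,K}\Big|\sum_{k\le K}\lambda_{n+k}\widehat{\Delta_lf}(k)\Big|\lesssim\lambda_{2^{l-1}}\min\big(2^{l/b}\|\Delta_lf\|_b,\ l\|\Delta_lf\|_\infty\big).
\end{equation}

Let $T_m$ be bounded and $f\in X$. As in Step 1, $M_\infty(\cdot,f)\in L^1(\mu)$. By \eqref{means} and dominated convergence,
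\[
\int t^n\sum_{l<J}\Delta_lf(t)\,d\mu(t)\longrightarrow\int t^nf(t)\,d\mu(t)=\widehat{I_\mu f}(n).
\]
For $2^J\le K<2^{J+1}$, the sum $\sum_{k\le K}\mu_{n+k}\widehat f(k)$ differs from the left side by
\[
\sum_{l=J}^{J+1}\sum_{k\le K}\mu_{n+k}\widehat{\Delta_lf}(k).
\]
So it suffices to show that the right side of \eqref{abel}, with $\lambda_n=\mu_n$, tends to $0$. Note that $\mu_{2^{l-1}}\le\tm_l$.

If $X\subset S_b(E)$ with $b<\infty$, we may assume $b\ge1$. The sequence $x_l=2^{l/b}\|\Delta_lf\|_b$ is in $E$. Hence $\sum\tm_lx_l=(T_{\tm}x)_0<\infty$, and $\tm_lx_l\to0$.

Suppose instead that the functions of $Y$ are integrable on $(0,1)$. Take $c$ as in (b), and put $y_j=2^{-j}(T_{\tm}c)_j$, a nonincreasing sequence. As in Step 2, $\sum y_jW_j\in Y$. By \eqref{low}, $\sum y_j<\infty$, and so $ly_l\to0$. Finally \eqref{means} gives
\[
\tm_l\|\Delta_lf\|_\infty\lesssim\tm_l\sum_{k\le l}c_k\le y_l .
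\]

\emph{Step 4: upper estimate of the essential norm.} Let $R_J=\sum_{l\ge J}\Delta_l$. The operator $I_\mu-R_JI_\mu R_J$ is bounded and has finite rank. With $x_l=\|\Delta_lf\|_\infty$, \eqref{block} gives $|R_Jf(t)|\le2\sum_{l\ge J}x_l\phi_l(t)$. The operator $\Delta_jR_J$ vanishes for $j<J-1$, and is otherwise a sum of at most three operators $\Delta_j\Delta_l$. So \eqref{key} implies
\[
\|R_JI_\mu R_J\|\lesssim\|P_{J-1}T_{\tm}P_{J-1}\|.
\]
By Lemma~\ref{shift}, $\|I_\mu\|_e\lesssim\tau$.

\emph{Step 5: lower estimate of the essential norm.} Let $\tau>0$. For each $J$ there is $c=P_Jc\ge0$ with $\|c\|_E\le1$ and $\|\chi_{[J,N]}T_mc\|_F>\tau/2$ for some $N$. If we truncate $c$ far enough out, these finitely many entries of $T_mc$ keep at least half their size. We can therefore choose successive finite intervals $\Omega_1<\Omega_2<\cdots$, each starting as far out as we please, and sequences $c^n\ge0$ supported in $\Omega_n$, such that
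\[
\|c^n\|_E\le1,\qquad\|\chi_{\Omega_n}T_mc^n\|_F\ge\tau/4.
\]
Put $\kappa_n=\|\chi_{\Omega_n}(2^j)_j\|_F\sum_lc^n_l$. For $n<k$, the identity $\tm_j\tm_l=\tm_{\min(j,l)}\tm_{\max(j,l)}$ gives
\begin{align*}
\|\chi_{\Omega_n}T_{\tm}c^k\|_F\,\|\chi_{\Omega_k}T_{\tm}c^n\|_F
&=\kappa_n\|\chi_{\Omega_k}(2^j\tm_j)_j\|_F\sum_l\tm_lc_l^k\\
&\le\kappa_n\,\tm_{\min\Omega_k}\|T_{\tm}\|.
\end{align*}
Let $\delta>0$. Since $\tm_j\to0$, the intervals can be chosen so that all these products are at most $\delta^2$. Then one factor of each product is at most $\delta$.

By \eqref{G}, on one of the intervals $\Omega_n,\Omega_k$, one of the sequences $Gc^n,Gc^k$ has norm $\gtrsim\tau$ and the other has norm $\lesssim\delta$. Take $\delta$ to be a small multiple of $\tau$. Since $Y\subset S_\infty(F)$,
\[
\|I_\mu(f_{c^n}-f_{c^k})\|_Y\gtrsim\|Gc^n-Gc^k\|_F\gtrsim\tau\qquad(n\ne k).
\]
The functions $f_{c^n}$ are bounded in $X$, so every compact operator $K$ satisfies $\inf_{n\ne k}\|K(f_{c^n}-f_{c^k})\|_Y=0$. Hence $\|I_\mu-K\|\gtrsim\tau$.
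\end{proof}

\section{The matrix $T_m$ acting on weighted sequence spaces}

\begin{proof}[Proof of Theorem~\ref{seq}]
By positivity $\|T_m\|\asymp\|T'\|+\|T''\|$, where $T',T'':\ell^p\to\ell^q$ are given by
\[
(T'x)_j=u_jm_j\sum_{l\le j}\sigma_lx_l,\qquad(T''x)_j=u_j\sum_{l\ge j}\sigma_lm_lx_l.
\]
We use two elementary facts. Convolution with $(2^{-|k|})$ is bounded on every $\ell^p(\mathbb Z)$. The norm of multiplication by a sequence, from $\ell^p$ to $\ell^q$, is its $\ell^\rho$ norm, and it can be computed on finitely supported sequences.

With $\xi_k=\|x\|_{\ell^p(J_k)}$ and $\zeta_k=\|x\|_{\ell^p(L_k)}$, H\"older's inequality gives
\[
\|T'x\|_{\ell^q(J_k)}\le2A_k\sum_{n\le k}2^{n-k}\xi_n,\qquad
\|T''x\|_{\ell^q(L_k)}\le2\sum_{n\ge k}2^{k-n}B_n\zeta_n.
\]
Hence $\|T'\|\lesssim\|A\|_{\ell^\rho}$ and $\|T''\|\lesssim\|B\|_{\ell^\rho}$.

For the converse let $\xi\ge0$ be finitely supported. When $J_k\neq\emptyset$, put $J_k'=J_{k-1}\cup\{\min J_k\}$. On the indices preceding $J_k'$, the sequence $\sigma$ has $\ell^{p'}$ norm less than $2^{k-1}$. So $\|\sigma\|_{\ell^{p'}(J'_k)}\ge2^{k-1}$. Choose a unit vector $x^k\ge0$ of $\ell^p$, supported in $J_k'$, with $\sum_l\sigma_lx^k_l\ge2^{k-1}$. Each index lies in at most two of the sets $J_k'$. Thus $x=\sum\xi_kx^k$ satisfies $\|x\|_{\ell^p}\lesssim\|\xi\|_{\ell^p}$ and $\|T'x\|_{\ell^q(J_k)}\ge A_k\xi_k/2$. This proves $\|A\|_{\ell^\rho}\lesssim\|T'\|$.

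Similarly, when $L_k\ne\emptyset$, the set $L_k'=L_{k-1}\cup\{\min L_k\}$ satisfies $\|u\|_{\ell^q(L_k')}\gtrsim2^k$. If $T''$ is bounded, its first row shows that $\sigma m\in\ell^{p'}$. Choose a unit vector $x^k\ge0$ supported in $L_k$ with $\sum_l\sigma_lm_lx_l^k\ge2^{-k-1}B_k$. Then $x=\sum\xi_kx^k$ satisfies $\|x\|_{\ell^p}\le\|\xi\|_{\ell^p}$ and $\|T''x\|_{\ell^q(L_k')}\gtrsim B_k\xi_k$. Each index lies in at most two of the $L'_k$, so $\|B\|_{\ell^\rho}\lesssim\|T''\|$.

If $p\le q$, then $\rho=\infty$. For $n\in J_k$ we have $\|um\|_{\ell^q[n,\infty)}\lesssim2^{-k}\|A\|_{\ell^\infty}$, and for $n=\min J_k$ this norm is at least $2^{-k}A_k$. The same reasoning applies to $B$, and \eqref{muck} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{power}]
Here $\sigma_j=2^{j\alpha}$ and $u_j=2^{j(1-\beta)}$. In the three cases of the first list, $\|\sigma\|_{\ell^{p'}[0,j]}$ is comparable to $2^{j\alpha}$, $(j+1)^{1/p'}$ and $1$, respectively. In the first case the sets $J_k$ have bounded cardinality. In the second, each $J_k$ meets a bounded number of the $D_n$, and conversely. In the third, only finitely many $J_k$ are nonempty. So the first list expresses that $A\in\ell^\rho$. In the same way the second expresses that $B\in\ell^\rho$, since $\|u\|_{\ell^q[0,j]}$ is comparable to $2^{j(1-\beta)}$, $(j+1)^{1/q}$ or $1$.
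\end{proof}

\section{The operator $\Hm$ acting on Hardy spaces}

We need the following facts from \cite[Chapters 2 and 3]{BS}. We have $L^\infty\subset Z\subset L^1$. Dilations are bounded on $Z$. If $\int_0^xg^*\le\int_0^xh^*$ for all $x$, then $\|g\|_Z\le\|h\|_Z$. The first two facts and the Fatou property of $Z$ imply that $E_Z$ is a lattice.

\begin{lemma}\label{ri}
The space $H(Z)$ has the properties (a)--(c) of Lemma~\ref{abc}, with $E=E_Z$ and $a=1$.
\end{lemma}

\begin{proof}
(a) Let $f\in S_1(E_Z)$ and $c_j=2^j\|\Delta_jf\|_1$. Then $\sum\|\Delta_jf\|_1=\int_0^1h_c<\infty$, so $f\in H^1$. Also $\|\Delta_jf\|_\infty\le2c_j$. Therefore
\[
\int_0^xf^*\le\sum_j\int_0^x(\Delta_jf)^*\le2\sum_jc_j\min(x,2^{-j})=2\int_0^xh_c,
\]
and $\|f^*\|_Z\le2\|c\|_{E_Z}$.

(b) For $f\in H(Z)$ let $h(x)=\big(\frac1x\int_0^x(f^*)^{1/2}\big)^2$, a nonincreasing function. Hardy's inequality in $L^2(0,x)$ gives $\int_0^xh\le4\int_0^xf^*$, so $\|h\|_Z\le4\|f^*\|_Z$. The function $|f|^{1/2}$ is at most the Poisson integral of its boundary values. At radius $t$ the Poisson kernel has mean $1$ and is bounded by $2/(1-t)$. Hence
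\[
M_\infty(t,f)\le h\big((1-t)/2\big).
\]
Define $c\ge0$ by $c_0+\dots+c_j=h(2^{-j-2})$. Then $M_\infty(t,f)\le\sum c_l\chi_l(t)$ and $h_c(x)\le h(x/4)$. This proves (b).

(c) If the coefficients of $f$ are nonnegative, then with the same $c$
\[
\sum_{l\le j}\Delta_lf(1)\le\sum_{k<2^{j+1}}\widehat f(k)\le e\,f(r_{j+1})\le e\sum_{l\le j}c_l.
\]
So $\|(\Delta_lf(1))_l\|_{E_Z}\le e\|c\|_{E_Z}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ex}(i)]
Fix $b$ with $\max(p,1)<b<\infty$. A theorem of Hardy and Littlewood \cite[Theorem 5.11]{D} states that
\[
\int_0^1(1-r)^{-p/b}M_b(r,f)^p\,dr\lesssim\|f\|_p^p.
\]
By \eqref{means}, $H^p\subset S_b(\ell^p_{1/p})$. If $p\le1$, the inequality $\|f\|_p^p\le\sum\|\Delta_jf\|_p^p$ shows that $S_p(\ell^p_{1/p})\subset H^p$. If $p>1$, apply Lemma~\ref{ri} with $Z=L^p$. Here $E_Z=\ell^p_{1/p}$, because
\[
\|h_c\|^p_{L^p}=\sum_j2^{-j-1}\Big(\sum_{l\le j}|c_l|\Big)^p\asymp\sum_j2^{-j}|c_j|^p.\qedhere
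\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hardy}]
Part (i) follows from Lemma~\ref{ri} and Steps 1--3 in Section~2. Functions in $H(Z_2)\subset H^1$ are integrable on $(0,1)$ by the Fej\'er--Riesz inequality, so Step 3 applies to this target. Part (ii) follows too, unless $p=\infty$ and $q<1$.

In that case Corollary~\ref{power} shows that $T_m:\ell^1_0\to\ell^q_{1/q}$ is bounded for every finite $\mu$. Hence so is $I_\mu$. If $\mu_n\log n\to0$, the right side of \eqref{abel} tends to $0$ for every $f\in H^\infty$, and $\Hm=I_\mu$ by Step 3.

Otherwise there are $\delta>0$ and integers $N_1\ge100$, $N_{\nu+1}\ge N_\nu^4$, with $\mu_{N_\nu}\log N_\nu\ge\delta$. We use a variant of Fej\'er's polynomials,
\[
g_N(z)=\sum_{\sqrt N\le k\le N/2}\frac{z^{N-k}-z^{N+k}}k .
\]
The partial sums of $\sum k^{-1}\sin k\theta$ are uniformly bounded. Using this, the bound $|\sin x|\le|x|$ and summation by parts, we get
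\[
|g_N(e^{i\theta})|\lesssim\min\big(1,\ N|\theta|,\ (\sqrt N|\theta|)^{-1}\big),\qquad|\theta|\le\pi.
\]
The intervals $[N_\nu^{-1},N_\nu^{-1/2}]$ are disjoint, and the terms for which $|\theta|$ lies outside the interval are dominated by two geometric series. So $f=\sum g_{N_\nu}\in H^\infty$. The summands have disjoint spectra, and for $N=N_\nu$
\[
\sum_{N/2\le k<N}\mu_k\widehat f(k)\ge\mu_N\sum_{\sqrt N\le k\le N/2}\frac1k\gtrsim\delta.
\]
Thus $\sum\mu_k\widehat f(k)$ diverges, and $\Hm f$ is not defined.
\end{proof}

\section{The operator $\Hm$ acting on Besov and Bergman spaces}

\begin{proof}[Proof of Proposition~\ref{ex}(ii) and (iii)]
Apply part (i) to $f(rz)$ and use \eqref{poly}. This gives
\begin{multline*}
\sum_j2^{-j}\big(2^{j/b}\|\Delta_jf\|_b\big)^pr^{p2^{j+1}}\lesssim M_p(r,f)^p\\
\lesssim\sum_j2^{-j}\big(2^{j/a}\|\Delta_jf\|_a\big)^pr^{p\lfloor2^{j-1}\rfloor}.
\end{multline*}
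Integrate against $r\omega(r)\,dr$. For doubling weights, $\int_0^1r^x\omega(r)\,dr\asymp\widehat\omega(1-1/x)$ when $x\ge1$ (see \cite{Pe}), and (ii) follows.

The identity in (iii) restates the standard decomposition theorem for mixed norm spaces (see \cite{Pav}): for $0<a,p\le\infty$ and $\gamma>0$, the quasi-norm of $H_N^{a,p,\gamma}$ is equivalent to $\|(2^{j(N-\gamma)}\|\Delta_jf\|_a)_j\|_{\ell^p}$. In particular $\Lambda^2_{1/2}=S_2(\ell_0^\infty)$ and $\mathcal B=S_\infty(\ell_0^\infty)$, which gives the statement on $Q_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{besov}]
Since $B^p=S_p(\ell^p_0)$, all parts of Theorem~\ref{main} apply. Let $m_j$ be either $\mu([r_j,1))$ or $\mu_{2^j-1}$, and put
\[
d_j=2^jm_j,\qquad\Gamma_n=(n+1)^{1/p'}\|d\|_{\ell^p[n,\infty)}.
\]
The first term in \eqref{muck} is $\sup_n\Gamma_n$, and the second is $\lesssim\sup_jd_j\le\sup_n\Gamma_n$. Hence $\|T_m\|\asymp\sup_n\Gamma_n$.

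Applying this estimate to the sequence $P_Jm$ gives $\|P_JT_mP_J\|\lesssim\sup_{n\ge J}\Gamma_n$. Testing on $\chi_{[J,2J]}$ gives $\|P_JT_mP_J\|\gtrsim\Gamma_{2J}$. So $\|\Hm\|_e\asymp\limsup\Gamma_n$. Take $m_j=\mu_{2^j-1}$. As the moments decrease, Cauchy condensation turns the conditions $\Gamma_n=O(1)$ and $\Gamma_n=o(1)$ into \eqref{widom} and its little-$o$ version.

For the last assertion let $\mu$ have mass $2^{-2^k-k/p'}$ at $r_{2^k}$, $k\ge1$, and take $m_j=\mu([r_j,1))$. Then $d_j\asymp2^{j-2^k}2^{-k/p'}$ for $2^{k-1}<j\le2^k$. Thus $\Gamma_n=O(1)$, while $j^\gamma d_j$ is unbounded for every $\gamma>1/p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{norrbo}]
We have $\widehat{\omega_\gamma}(r_j)\asymp2^{-j(p-1)}(j+1)^\gamma$. By Proposition~\ref{ex}(ii) and Theorem~\ref{main}, either form of the operator is bounded if and only if \eqref{muck} is finite for $q=p$ and
\[
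m_j=2^{-j},\qquad\sigma_j=2^j(j+1)^{-\gamma_1/p},\qquad u_j=(j+1)^{\gamma_2/p}.
\]
The first term is comparable to $\sup_n(n+1)^{(\gamma_2-\gamma_1)/p}$. The second can be finite only if $\gamma_1>p-1$, and then its $p$th power is comparable to
\[
\sup_n\,(n+1)^{p-1-\gamma_1}\sum_{j\le n}(j+1)^{\gamma_2}.
\]
If $\gamma_2>-1$, this is finite exactly when $\gamma_1-\gamma_2\ge p$. If $\gamma_2\le-1$, it is finite, and $\gamma_1-\gamma_2>p$ holds automatically. The first term is finite whenever $\gamma_1-\gamma_2\ge p$.
\end{proof}

\section{Hankel matrices with decreasing entries}

\begin{proof}[Proof of Theorem~\ref{dec}]
Suppose that $\Hl$ is bounded. Put $m'_0=m_0$ and $m'_j=m_{j+2}$ for $j\ge1$. For $0\le c\in E$ and $f_c$ as in Step 2, monotonicity gives
\[
\Delta_j\Hl f_c(1)=\sum_lc_l2^{-l}\sum_{n,k}\widehat{W_j}(n)\widehat{W_l}(k)\lambda_{n+k}\gtrsim(T_{m'}c)_j.
\]
So $\|T_{m'}\|\lesssim\|\Hl\|$. Since $m\le(m')^{(2)}$, Lemma~\ref{shift} yields $\|T_m\|\lesssim\|\Hl\|$.

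Conversely, let $T_m$ be bounded. Put $\bar m=m^{(1)}$ and $T=T_{\bar m}$, so that $\|T\|\lesssim\|T_m\|$. For $f\in X$ let $c_l=2^{l/b}\|\Delta_lf\|_b$. The left sides of \eqref{abel} are summable in $l$. Indeed, if $b<\infty$ we use $\sum\bar m_lc_l=(Tc)_0$, and in case (3) we use $\bar m_lc_l\le2^{-l}(Tc)_l=O(2^{-(1-\beta)l})$. Hence $\Hl f$ is well defined and equals $\sum_l\Hl\Delta_lf$ coefficient by coefficient.

Fix $j,l$, and put
\[
\nu=\max(j,l),\qquad g_\nu(\theta)=\sum_{\lfloor2^{\nu-1}\rfloor\le n\le2^{\nu+2}}\lambda_ne^{in\theta}.
\]
Comparison of Fourier coefficients shows that, on the circle, $\Delta_j\Hl\Delta_lf$ is the convolution of $W_j$ with $g_\nu(\theta)\Delta_lf(e^{-i\theta})$. Summation by parts gives $|g_\nu(\theta)|\lesssim\bar m_\nu\min(2^\nu,1/|\theta|)$. So $\|g_\nu\|_{L^\kappa}\lesssim\bar m_\nu2^{\nu(1-1/\kappa)}$ for $1<\kappa\le\infty$.

Let $1\le a_1\le a$ and $b\le b_1\le\infty$ satisfy $0\le1/a_1-1/b_1<1$. Use \eqref{poly}, the bound $\|W_j\|_1\lesssim1$, and H\"older's inequality with $1/\kappa=1/a_1-1/b_1$. We obtain
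\begin{equation}\label{loss}
2^{j/a}\|\Delta_j\Hl\Delta_lf\|_a\lesssim2^j\bar m_\nu c_l\;2^{(\nu-j)(1-1/a_1)}\,2^{(\nu-l)/b_1}.
\end{equation}
Since $a\ge1$, we may sum these estimates over $l$.

In case (1) take $(a_1,b_1)=(a,\infty)$ for $l\le j$ and $(a_1,b_1)=(1,b)$ for $l>j$. The right sides of \eqref{loss} add up to $(Tc)_j$.

In case (2) take $a_1=1$ and a finite $b_1\ge b$ with $1/b_1<\alpha$. The sum is at most $(Tc)_j+(Tc')_j$, where $c'_j=\sum_{l\le j}2^{(j-l)/b_1}c_l$. The choice of $b_1$ gives $\|c'\|_E\lesssim\|c\|_E$.

In case (3) take $b_1=\infty$ and $1<a_1\le a$ with $1/a_1>\beta$. The sum is at most $\sum_{l\ge j}2^{-(l-j)/a_1}(Tc)_l$. The choice of $a_1$ shows that this sequence has norm $\lesssim\|Tc\|_F$ in $F$.

In each case $\|\Hl f\|_Y\lesssim\|\Hl f\|_{S_a(F)}\lesssim\|T_m\|\,\|f\|_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGSW} G. Bao, K. Guo, F. Sun and Z. Wang, \emph{Hankel matrices acting on the Dirichlet space}, arXiv:2401.09188.

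\bibitem{BBJ} M. J. Beltr\'an-Meneu, J. Bonet and E. Jord\'a, \emph{Generalized Hilbert operators acting on weighted spaces of holomorphic functions with sup-norms}, arXiv:2407.17646.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{Be} G. Bennett, \emph{Some elementary inequalities, III}, Quart. J. Math. Oxford 42 (1991).

\bibitem{CGP} C. Chatzifountas, D. Girela and J. \'A. Pel\'aez, \emph{A generalized Hilbert matrix acting on Hardy spaces}, J. Math. Anal. Appl. 413 (2014), 154--168.

\bibitem{D} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{GGPS} P. Galanopoulos, D. Girela, J. \'A. Pel\'aez and A. G. Siskakis, \emph{Generalized Hilbert operators}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 231--258.

\bibitem{GP} P. Galanopoulos and J. \'A. Pel\'aez, \emph{A Hankel matrix acting on Hardy and Bergman spaces}, Studia Math. 200 (2010), 201--220.

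\bibitem{GM1} D. Girela and N. Merch\'an, \emph{A generalized Hilbert operator acting on conformally invariant spaces}, Banach J. Math. Anal. 12 (2018), 374--398.

\bibitem{GM2} D. Girela and N. Merch\'an, \emph{A Hankel matrix acting on spaces of analytic functions}, arXiv:1706.04079.

\bibitem{GM3} D. Girela and N. Merch\'an, \emph{Hankel matrices acting on the Hardy space $H^1$ and on Dirichlet spaces}, arXiv:1804.02227.

\bibitem{GE} K.-G. Grosse-Erdmann, \emph{The Blocking Technique, Weighted Mean Operators and Hardy's Inequality}, Lecture Notes in Math. 1679, Springer, 1998.

\bibitem{JPS} S. Janson, J. Peetre and S. Semmes, \emph{On the action of Hankel and Toeplitz operators on some function spaces}, Duke Math. J. 51 (1984).

\bibitem{JK1} M. Jevti\'c and B. Karapetrovi\'c, \emph{Hilbert matrix on spaces of Bergman-type}, J. Math. Anal. Appl. 453 (2017), 241--254.

\bibitem{JK2} M. Jevti\'c and B. Karapetrovi\'c, \emph{Generalized Hilbert matrices acting on spaces that are close to the Hardy space $H^1$ and to the space $BMOA$}, Complex Anal. Oper. Theory 13 (2019).

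\bibitem{Mer} N. Merch\'an, \emph{Mean Lipschitz spaces and a generalized Hilbert operator}, arXiv:1707.08775.

\bibitem{N} D. Norrbo, \emph{The edge case of the Hilbert matrix operator between weighted Bergman spaces}, arXiv:2610.00252.

\bibitem{Pav} M. Pavlovi\'c, \emph{Function Classes on the Unit Disc: An Introduction}, De Gruyter, 2014.

\bibitem{Pe} J. \'A. Pel\'aez, \emph{Small weighted Bergman spaces}, in Proceedings of the Summer School in Complex and Harmonic Analysis, and Related Topics, Univ. of Eastern Finland, 2016.

\bibitem{PR} J. \'A. Pel\'aez and J. R\"atty\"a, \emph{Generalized Hilbert operators on weighted Bergman spaces}, Adv. Math. 240 (2013).

\bibitem{Shi} Y. Shi, \emph{Rhaly operators between Dirichlet-type spaces: a complete classification}, arXiv:2609.15042.

\bibitem{TZ} P. Tang and X. Zhang, \emph{Generalized integral type Hilbert operator acting on weighted Bloch space}, arXiv:2208.11452.

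\end{thebibliography}

\end{document}
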